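\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\rm GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathbb{M}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\ls}{{\mathbb L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}

\title{A Short Derivation of the Cyclic Codes from APN and Planar Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $f$ on $\gf(q^m)$ defines a cyclic code through the sequence $\tr(f(\alpha^i+1))$. Ding determined the generator polynomials and dimensions of these codes, and bounded their minimum weights, for twelve families of highly nonlinear functions. In this paper, his separate analyses are replaced by one lemma on cyclotomic cosets and one trace identity. All the generator polynomials and dimensions are recovered, and so are all the distance bounds for eleven of the families. The square-root bound stated for the inverse function is not recovered in full. Its original proof covers only words of odd weight. For words of even weight, a bound asymptotic to $0.94\sqrt n$ is proved, where $n$ is the length.
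\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, let $n=q^m-1$, and let $\alpha$ generate $\gf(q^m)^*$. To a function $f$ on $\gf(q^m)$ we attach
$$
s_i=\tr(f(\alpha^i+1)), \qquad S(x)=\sum_{i=0}^{n-1}s_ix^i,
$$
where $\tr$ is the trace onto $\gf(q)$. We write $\C_s$ for the cyclic code of length $n$ over $\gf(q)$ generated by
$$
\m_s(x)=\frac{x^n-1}{\gcd(S(x),x^n-1)}.
$$
Its parameters are $[n,n-\ls_s,d]$, where $\ls_s=\deg\m_s$ is the linear span of the sequence.

The main result of Ding \cite{Ding12} is the determination of $\m_s$ and $\ls_s$, with bounds on $d$, for a list of almost perfect nonlinear (APN), planar and related functions. It is stated there as one theorem per family. The proofs use twelve lemmas on cyclotomic cosets, five of them with the details omitted, together with recursive counts and results from \cite{CDY05}. The work appeared in \cite{Ding13,DZ14}.

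Several authors have since returned to these codes. Tang, Qi and Xu \cite{TQX} expressed $\m_s$ for any monomial through sums of binomial coefficients, and evaluated the sums for the inverse and Dobbertin functions by counting rotations of digit strings. Rajabi and Khashyarmanesh \cite{RK} treated the exponents $(p^h+1)/2$ and $(q^h-1)/(q-1)$. Mesnager, Shi and Zhu \cite{MSZ} used runs of zeros to reprove and extend the coset lemmas for the Kasami function. In these papers the cosets are analysed anew for each family.

Our simplification rests on two observations. First, apart from the inverse function, every exponent that occurs can be taken below $q^{\lceil m/2\rceil}$. In this range the only coincidences between cosets are the obvious ones, $C_a=C_{qa}$. This fact is classical for BCH codes \cite{AKS}, and it takes the place of all twelve lemmas. Second, the exponents in question are, with minor exceptions, a block of ones in base $q$ plus at most one further power of $q$. A single expansion therefore serves for them all. Sections \ref{sec-binary} and \ref{sec-nonbinary} derive the theorems of \cite{Ding12} in this way, using only the BCH and sphere-packing bounds.

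One assertion of \cite{Ding12} is not proved here. For the inverse function and odd $m$, Theorem 3.2 of that paper states that $d^2-d+1\ge n$ for both $\C_s$ and its dual. The argument given there is the one for quadratic residue codes. It applies only to words of odd weight, and $\C_s$ has none. We prove the assertion for odd weights, and in Section \ref{sec-even} we prove a slightly weaker bound for even weights. No other section depends on Section \ref{sec-even}.

\section{Preliminaries}

\subsection{Notation}

We assume that $m\ge2$. (For $m=1$ the nondegenerate cases are Reed--Solomon codes.) The following symbols are used throughout.
\begin{itemize}
\item $C_j=\{jq^v \bmod n: v\ge0\}$ is the $q$-cyclotomic coset of $j$.
\item $m_\beta(x)$ is the minimal polynomial of $\beta$ over $\gf(q)$.
\item $\N_p(i)$ is $0$ if $p\mid i$, and $1$ otherwise.
\item $|a|$ is the number of base-$q$ digits of a positive integer $a$.
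\item $A=\{a: 1\le a<q^{\lceil m/2\rceil},\ q\nmid a\}$.
\item $Z_s=\{j\in\Z_n: S(\alpha^{-j})\ne0\}$.
\end{itemize}
Since $x^n-1$ has simple roots, $\m_s(x)=\prod_{j\in Z_s}(x-\alpha^{-j})$. If $s_i=\sum_{j\in\Z_n}\gamma_j\alpha^{ij}$ for all $i$, then $S(\alpha^{-j})=n\gamma_j$. Thus $Z_s$ is the set of exponents that occur in $\tr(f(x+1))$ modulo $x^n-1$.

\subsection{Cyclotomic cosets of small integers}

\begin{lemma}\label{lem-coset}
The residues $aq^v \bmod n$, with $a\in A$ and $0\le v<m$, are distinct and nonzero.
\end{lemma}

\begin{proof}
Write residues as words of $m$ digits, so that multiplication by $q$ is rotation. The word of $a$ begins with $m-|a|\ge1$ zeros and ends in a nonzero digit. Any other run of zeros has length at most $|a|-2<m-|a|$. Hence the cyclic word has a unique longest run of zeros. Its position in the word of $aq^v$ determines $v$, and then $a$.
\end{proof}

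\begin{lemma}\label{lem-read}
Suppose that $\tr(f(x+1))=\tr\left(c_0+\sum_{a\in A}c_ax^a\right)$ on $\gf(q^m)$. Put $I=\{a\in A: c_a\ne0\}$. Put $\delta=0$ if $\tr(c_0)=0$, and $\delta=1$ otherwise. Then
\begin{equation}\label{eqn-M}
\m_s(x)=(x-1)^\delta\prod_{a\in I}m_{\alpha^{-a}}(x), \qquad \ls_s=\delta+m\cdot\#I .
\end{equation}
\end{lemma}

\begin{proof}
The trace equals $\tr(c_0)+\sum_{a,v}c_a^{q^v}x^{aq^v}$. By Lemma \ref{lem-coset}, no two of these exponents agree modulo $n$.
\end{proof}

We call $I$ the \emph{index set} of $f$, and we allow an element of $I$ to be replaced by another member of its coset. For a monomial, $c_0=1$ and so $\delta=\N_p(m)$. The form required in Lemma \ref{lem-read} is reached with the rule $\tr(y^q)=\tr(y)$, which removes trailing zeros from exponents.

\subsection{A trace identity}

Let $R_h=1+q+\cdots+q^{h-1}$. Let $D_h$ be the set of integers in $[0,q^h)$ with all digits in $\{0,1\}$, and let $A_h$ consist of those that end in $1$. In $A_h$ there is one integer with one digit, and there are $2^{\ell-2}$ with $\ell$ digits for $2\le\ell\le h$. We have
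\begin{equation}\label{eqn-prod}
(x+1)^{R_h}=\prod_{v=0}^{h-1}\left(x^{q^v}+1\right)=\sum_{i\in D_h}x^i .
\end{equation}
The nonzero elements of $D_h$ are the integers $aq^v$ with $a\in A_h$ and $0\le v\le h-|a|$. Therefore
\begin{equation}\label{eqn-key}
\tr\left((x+1)^{R_h}\right)=\tr\Big(1+\sum_{a\in A_h}(h+1-|a|)\,x^a\Big).
\end{equation}
For $q=2$ this count of shifts appears in \cite{Ding12,TQX}. Note that $A_h\subseteq A$ when $h\le\lceil m/2\rceil$.

\subsection{Bounds on the minimum weight}

We use the BCH bound \cite{HP} in this form: if $Z_s$ contains $k$ consecutive terms of an arithmetic progression whose difference is prime to $n$, then $d\ge k+1$. If $q=2$ and $0\in Z_s$, then $d$ is even. Upper bounds come from sphere packing.

\begin{lemma}\label{lem-upper}
The following hold.
\begin{itemize}
\item For $q\ge3$, $m\ge2$: $d\le4$ if $\ls_s\le2m$, and $d\le5$ if $\ls_s\le2m+1$.
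\item For $q\ge3$, $m\ge3$: $d\le6$ if $\ls_s\le3m$, and $d\le8$ if $\ls_s\le3m+1$.
\item For $q\ge5$, $m\ge2$: $d\le6$ if $\ls_s\le3m+1$, and $d\le8$ if $\ls_s\le4m+1$.
\item For $q\ge3$, $m\ge6$: $d\le16$ if $\ls_s\le7m+1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\binom nw(q-1)^w>q^{\ls_s}$, two words of weight $w$ have the same syndrome, so $d\le2w$. Puncturing once shows likewise that $d\le5$ if $\binom{n-1}2(q-1)^2>q^{\ls_s-1}$. Substitute $q^m=n+1$. In each case the ratio of the two sides increases with $n$ and with $q$, so it is enough to check the smallest values. In the order listed, these give $112>3^4$, $84>3^4$, $20800>3^9$, $239200>3^{10}$, $129536>5^7$, $2720256>5^9$ and $2^8\binom{728}{8}>3^{43}$.
\end{proof}

\section{The binary codes}\label{sec-binary}

In this section $q=2$, so that $R_h=2^h-1$. Put
$$
O_h=\{a \mbox{ odd}: 3\le a<2^h,\ |a|\equiv h \!\!\pmod 2\}.
$$
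Then $\#O_h=2^{h-2}+2^{h-4}+\cdots=\lfloor2^h/3\rfloor$, and (\ref{eqn-key}) reads
\begin{equation}\label{eqn-key2}
\tr\left((x+1)^{2^h-1}\right)=\tr\Big(1+hx+\sum_{a\in O_h}x^a\Big).
\end{equation}

\subsection{The exponent $2^h-1$}

\begin{theorem}\label{thm-block}
Let $f(x)=x^{2^h-1}$ with $2\le h\le\lceil m/2\rceil$. The index set is $O_h$, together with $1$ if $h$ is odd, and
$$
\ls_s=\N_2(m)+m\,\frac{2^h-(-1)^h}{3}.
$$
Moreover $d\ge2^{h-2}+1$, and $d\ge2^{h-2}+2$ if $m$ is odd and $h>2$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem-read} to (\ref{eqn-key2}). The $2^{h-2}$ odd integers with $h$ digits lie in $O_h$ and form a progression of difference $2$, so the BCH bound applies. For odd $m$ the weight $d$ is even.
\end{proof}

\subsection{The Gold, Welch, Niho and Kasami exponents}

These four families are instances of one theorem.

\begin{theorem}\label{thm-four}
Let $h\ge1$ and $f(x)=x^e$. Assume that one of the following holds, and define $b_i$ for $0\le i<2^h$ as shown.
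\begin{itemize}
\item[(a)] $e=2^k+2^h-1$ with $2h-1\le k<m/2$. Here $b_i=2^k+i$.
\item[(b)] $e=2^{2h}-2^h+1$ with $m\ge4h-1$. Here $b_i=1+2^hi$.
\end{itemize}
Then the index set is $O_h\cup\{b_1,\dots,b_{2^h-1}\}$, together with $b_0$ if $h$ is even. Furthermore,
$$
\begin{array}{lll}
\ls_s=\N_2(m)+m(2^{h+2}-1)/3, & d\ge2^h+1+\N_2(m) & \mbox{if $h$ is even,}\\[2pt]
\ls_s=\N_2(m)+m(2^{h+2}-5)/3, & d\ge2^h & \mbox{if $h$ is odd.}
\end{array}
$$
\end{theorem}

\begin{proof}
Write $E=(x+1)^{2^h-1}$. Then $(x+1)^e$ is $E+x^{2^k}E$ in case (a), and $E^{2^h}+xE^{2^h}$ in case (b). In both cases $b_0$ is a power of $2$, so (\ref{eqn-prod}) and (\ref{eqn-key2}) give
$$
\tr\left((x+1)^e\right)=\tr\Big(1+(h+1)x+\sum_{a\in O_h}x^a+\sum_{i=1}^{2^h-1}x^{b_i}\Big).
$$
Consider the odd parts of $b_1,\dots,b_{2^h-1}$. In case (a) they are distinct, because the $b_i$ all have $k+1$ digits, and they have between $k+2-h$ and $k+1$ digits. In case (b) the $b_i$ are themselves odd, with between $h+1$ and $2h$ digits. Either way the odd parts are distinct elements of $A$ with more than $h$ digits. They therefore lie outside $O_h\cup\{1\}$, and Lemma \ref{lem-read} gives the index set and $\ls_s$.

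The $b_i$ form a progression whose difference is a power of $2$. The BCH bound gives $d\ge2^h$, and $d\ge2^h+1$ when $b_0\in Z_s$. Finally, $d$ is even for odd $m$.
\end{proof}

\begin{corollary}\label{cor-four}
The APN exponents give the following codes.
\begin{itemize}
\item Gold: if $e=2^k+1$, $m$ is odd and $\gcd(k,m)=1$, then $I=\{e\}$, $\ls_s=m+1$ and $d\ge4$.
\item Welch: if $e=2^t+3$ and $m=2t+1\ge7$, then $I=\{1,3,2^t+1,2^t+2,2^t+3\}$, $\ls_s=5m+1$ and $d\ge6$.
\item Niho: if $e=2^{2h}+2^h-1$ and $m=4h+1$, then Theorem \ref{thm-four}(a) applies with $k=2h$.
\item Kasami: if $e=2^{2h}-2^h+1$, $\gcd(h,m)=1$ and $m\ge4h-1$, then Theorem \ref{thm-four}(b) applies.
\end{itemize}
In the last two cases $d\ge2^h+2$ for even $h$, and $d\ge2^h$ for odd $h$.
\end{corollary}

\begin{proof}
The Gold sequence is unchanged when $k$ is reduced modulo $m$ or replaced by $m-k$. So we may take $1\le k<m/2$ and use (a) with $h=1$. The set $Z_s$ contains $0,e,2e$, and $\gcd(e,n)$ divides $\gcd(2^{2k}-1,2^m-1)=1$. Hence $d\ge4$. The Welch case is (a) with $(h,k)=(2,t)$. In the last two cases $m$ is odd whenever $h$ is even.
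\end{proof}

\begin{example}
For the Kasami exponent with $(m,h)=(7,2)$ we get $I=\{1,3,5,9,13\}$ and a code of dimension $91$. This agrees with the example computed in \cite{Ding12}, which lies outside the range $m\ge4h+1$ treated there.
\end{example}

\begin{remark}
The Kasami exponents are written in \cite{Ding12} as $i+2^{m-h}$. These lie in the same cosets as our $b_i$, but they are large. The factor $x-1$ printed there is absent for even $m$, as noted in \cite{MSZ}. The quantity $\epsilon_a^{(h)}$ of \cite{Ding12} is $h+1-|a|$, once its value at $a=2^h-1$ is corrected to $1$.
\end{remark}

\begin{remark}
Section 5 of \cite{Ding12} treats the sequence $\tr(f(\alpha^i+1)-f(\alpha^i))$ for the Welch function. The subtraction just deletes $2^t+3$ from $I$. The linear span becomes $4m+1$, and $d\ge6$ because $0,1,2,3,4$ remain in $Z_s$.
\end{remark}

\subsection{The inverse function}

Let $\tau(j)\in\{0,1\}$ be the parity of the binary digit sum of $j$. The description of $Z_s$ below is known; see \cite{SD,TQX,XZSZ}.

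\begin{theorem}\label{thm-inverse}
Let $f(x)=x^{2^m-2}$. Then $Z_s=\{0\le j<n: \tau(j)\not\equiv m \pmod2\}$, and $\C_s$ has dimension $2^{m-1}-1$. If $m$ is odd, then $\C_s$ is the even-weight subcode of $\C_s^\perp$, and every odd weight $w$ in $\C_s^\perp$ satisfies $w^2-w+1\ge n$.
\end{theorem}

\begin{proof}
By (\ref{eqn-prod}), $(x+1)^{2^m-2}$ is the sum of the $x^i$ with $i$ even and $0\le i<n$. The coefficient of $x^j$ in its trace thus counts the rotations of the word of $j$ that end in $0$. This is the number of zeros in the word, and it is odd for exactly $2^{m-1}$ words.

Let $m$ be odd. Then $\tau(n-j)\ne\tau(j)$, so $Z_s$ contains $0$ and exactly one of $j$ and $-j$ for each $j\ne0$. It follows that $\C_s^\perp$ is generated by $\m_s(x)/(x-1)$. If $c(x)\in\C_s^\perp$ has odd weight $w$, then $c(x)c(x^{-1})$ vanishes at every $n$th root of unity except $1$. It therefore equals $1+x+\cdots+x^{n-1}$ modulo $x^n-1$. The product has at most $w^2-w+1$ terms.
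\end{proof}

\section{The nonbinary codes}\label{sec-nonbinary}

In this section $q$ is odd.

\subsection{The exponent $(q^h-1)/(q-1)$ and the Coulter--Matthews exponent}

\begin{theorem}\label{thm-rep}
Let $1\le h\le\lceil m/2\rceil$.
\begin{itemize}
\item[(a)] For $f(x)=x^{(q^h-1)/(q-1)}$ we have $I=\{a\in A_h: p\nmid h+1-|a|\}$ and
$$
\ls_s=\N_p(m)+m\Big(\N_p(h)+\sum_{u=1}^{h-1}2^{u-1}\N_p(h-u)\Big).
$$
\item[(b)] For $q=3$ and $f(x)=x^{(3^h+1)/2}$ we have
$$
I=\{a\in A_h: 3\nmid h+2-|a|\}\cup\{a+1: a\in A_h\}
$$
and
$$
\ls_s=\N_3(m)+m\Big(2^{h-1}+\N_3(h+1)+\sum_{u=1}^{h-1}2^{u-1}\N_3(h+1-u)\Big).
$$
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{lem-read} applied to (\ref{eqn-key}). In (b) the exponent is $R_h+1$, so we must add $\sum_{i\in D_h}x^{i+1}$ inside the trace in (\ref{eqn-key}). The $i$ that end in $0$ contribute $x^a$ once for each $a\in A_h$. The other $i$ contribute $x^{a+1}$ for $a\in A_h$. These last exponents end in $2$, so they belong to $A\setminus A_h$. Lemma \ref{lem-read} applies again.
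\end{proof}

\begin{corollary}
Let $h=3$ and $m\ge6$.
\begin{itemize}
\item[(a)] Here $I=\{1+q,1+q^2,1+q+q^2\}$, together with $1$ if $p>3$. We have $3\le d\le8$, and $d\le6$ if $p=3$ and $3\mid m$.
\item[(b)] Here $I=\{1,2,5,10,11,13,14\}$, and $4+\N_3(m)\le d\le16$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), $Z_s$ contains $q+q^2$ and $1+q+q^2$. In (b) it contains $1,2,3$, and also $0$ if $3\nmid m$. Use the BCH bound and Lemma \ref{lem-upper}.
\end{proof}

\subsection{The square and the Dembowski--Ostrom exponents}

The function $x^2$ is the case $k=0$ of the next theorem.

\begin{theorem}
Let $f(x)=x^e$ with $e=q^k+1$, $k\ge0$ and $m/\gcd(m,k)$ odd. Then $I=\{1,e\}$ and $\ls_s=2m+\N_p(m)$. If $q>3$, then $3\le d\le3+\N_p(m)$. If $q=3$, then $4\le d\le4+\N_3(m)$.
\end{theorem}

\begin{proof}
As in the Gold case we may take $0\le k<m/2$, since the hypothesis excludes $k=m/2$. Then $e\in A$ and $\tr((x+1)^e)=\tr(1+2x+x^e)$, which gives $I$. Since $q^k$ and $q^k+1$ lie in $Z_s$, we have $d\ge3$.

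Label the coordinates by the elements $\alpha^{-i}$. For $q>3$, consider words supported on $\gf(q)^*$, where $y^e=y^2$. They are subject to only $2+\N_p(m)$ linear conditions over $\gf(q)$. Hence $d\le3+\N_p(m)$.

For $q=3$ the upper bound is in Lemma \ref{lem-upper}. A word of weight $3$ would give, after a change of sign if necessary, distinct nonzero $y_1,y_2,y_3$ and $c=\pm1$ with $y_1+y_2+cy_3=0$ and $y_1^e+y_2^e+cy_3^e=0$. As $e$ is even,
$$
y_1^e+y_2^e+c(y_1+y_2)^e=0 .
$$
For $c=1$ the left side is $-(y_1-y_2)^e$, which is nonzero. For $c=-1$ the equation says that $z=y_1/y_2$ satisfies $z^{3^k}=-z$. Iterating this $m/\gcd(m,k)$ times gives $z=-z$, a contradiction.
\end{proof}

\subsection{The cube and the planar trinomials}

\begin{theorem}
Let $p>3$ and $f(x)=x^3$. Then $I=\{1,2,3\}$, $\ls_s=3m+\N_p(m)$ and $4+\N_p(m)\le d\le6$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem-read} to $1+3x+3x^2+x^3$. Then use the BCH bound and Lemma \ref{lem-upper}.
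\end{proof}

\begin{theorem}
Let $q=3$, let $m$ be odd, and let $f(x)=x^{10}-ux^6-u^2x^2$ with $u\in\gf(3^m)$. Then (\ref{eqn-M}) holds, with $\delta=0$ if and only if $\tr(u^2+u-1)=0$. Moreover:
\begin{itemize}
\item if $u^6+u\ne0$, then $I=\{1,2,10\}$ and $4+\delta\le d\le6+2\delta$;
\item if $u^6+u=0$, then $I=\{1,10\}$ and $3\le d\le4+\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\lambda=u^2+u^{1/3}$, so that $\lambda^3=u^6+u$ and $\tr(\lambda)=\tr(u^2+u)$. Then $\tr(f(y))=\tr(y^{10}-\lambda y^2)$, and so
$$
\tr(f(x+1))=\tr\left(1-\lambda+(\lambda-1)x-\lambda x^2+x^{10}\right).
$$
We have $10\in A$ for $m\ge5$. For $m=3$ we replace $10$ by $4\in C_{10}$.

To obtain $I$ it remains to see that $\lambda\ne1$. It suffices that $U^6+U-1$ has no factor of odd degree over $\gf(3)$. It has no root in $\gf(3)$, which excludes degrees $1$ and $5$. Suppose it equals
$$
(U^3+aU^2+bU+c)(U^3-aU^2+b'U-c).
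$$
The coefficients of $U$, $U^3$, $U^4$ and $U^2$ give in turn $b\ne b'$, $a=0$, $b'=-b$ and $bb'=0$. These are incompatible.

Finally, $Z_s$ contains $9,10$, and it contains $1,2,3$ if $\lambda\ne0$. Use the BCH bound and Lemma \ref{lem-upper}.
\end{proof}

The coefficient of $x$ is given in \cite{Ding12} as $u^2+u-1$ rather than $\lambda-1$. The conclusion is not affected.

\section{Even weights in the code of the inverse function}\label{sec-even}

Let $m=2t+1$ and $f(x)=x^{2^m-2}$. For a word $c(x)$ of even weight, the product $c(x)c(x^{-1})$ in the proof of Theorem \ref{thm-inverse} is zero, and it yields no bound. The code is one of those studied by Tang and Ding \cite{TD}; see \cite{XZSZ} for the identification. Their bound is $d\ge2^t+2$ for odd $t$ and $d\ge2^t+4$ for even $t$, which is about $0.71\sqrt n$. The next theorem improves on this for $m\ge11$. Its first step is in the spirit of the AB method of van Lint and Wilson \cite{LW}.

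\begin{theorem}\label{thm-even}
Every nonzero word of $\C_s$ has weight at least $(2^{t+2}-1)/3-t$. The same bound holds for $\C_s^\perp$.
\end{theorem}

\begin{proof}
The bound is below $\sqrt n$, so by Theorem \ref{thm-inverse} it suffices to treat $\C_s$. Put $T=2^t$, and take a nonzero word of weight $w$. We may assume that $w<2T$. Let $B=\{\alpha^{-i}: c_i=1\}$ be its support. Then $\sum_{\beta\in B}\beta^j=0$ whenever $0\le j\le n$ and $\tau(j)=0$.

Let $W$ be the $w$-dimensional space of functions $B\to\gf(2^m)$, with the nondegenerate form $\langle y,z\rangle=\sum_\beta y(\beta)z(\beta)$. Let $X\in W$ be the function $\beta\mapsto\beta$. For a set $J$ of integers, let $V(J)$ be the span of the $X^j$ with $j\in J$, and let $\rho(J)=\dim V(J)$. By Vandermonde's determinant, $X^0,\dots,X^{w-1}$ is a basis of $W$. Squaring is a semilinear bijection of $W$, so $\rho(2J)=\rho(J)$.

For $\epsilon\in\{0,1\}$ define
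\begin{align*}
E_\epsilon&=\{0\le i\le2T-1: \tau(i)=\epsilon\},\\
P&=\{0\le i\le2T-2: \tau(i)\ne\tau(i+1)\},\\
H&=\{0\le i\le2T-2: \tau(i)=\tau(i+1)\}.
\end{align*}
Then $P$ contains $0,2,\dots,2T-2$, and $H$ consists of the numbers $2k-1$ with $1\le k<T$ and $k$ of even $2$-adic valuation. Put $\kappa=w-\rho(P)$ and $\Omega=V(E_0)\cap V(E_1)$.

\emph{Step 1: $\dim\Omega\le\kappa$.} Let $i\in E_\epsilon$ and $b\in P\cap E_\epsilon$. Write $i=i'+\gamma T$ with $0\le i'<T$ and $\gamma\in\{0,1\}$. Then $i+Tb\le n$, and modulo $2$,
$$
\tau(i+Tb)\equiv\tau(i')+\tau(b+\gamma)\equiv\tau(i)+\tau(b)\equiv0 .
$$
So $X^i$ and $X^{Tb}$ are orthogonal, and $\rho(E_\epsilon)+\rho(P\cap E_\epsilon)\le w$. Adding the two inequalities gives $\rho(E_0)+\rho(E_1)\le w+\kappa$. The claim follows because $V(E_0)+V(E_1)=W$.

\emph{Step 2: $\rho(H)\le3\kappa$.} An element of $V(H)\cap V(P)$ has the form $y=\sum_{i\in P}a_iX^i$, where $\sum_{i=0}^{2T-2}a_iX^i=0$. In characteristic $2$,
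$$
y=\sum_{\tau(i)=1}a_iX^i+X^{-1}\sum_{\tau(i+1)=1}a_iX^{i+1}.
$$
By the relation, both sums lie in $\Omega$. Hence $V(H)\cap V(P)\subseteq\Omega+X^{-1}\Omega$, and $\rho(H)\le\kappa+2\dim\Omega\le3\kappa$.

If $w\le T$, the even powers $X^0,\dots,X^{2T-2}$ span $W$, so $\kappa=0$. This contradicts $1\in H$. Thus $w>T$. These $T$ even powers are then independent, as are their products with $X$. So $\#H=\rho(H)\le3\kappa$.

\emph{Step 3: an upper bound on $\kappa$.} Define the \emph{order} of a nonzero $y\in W$ as the least $i\ge0$ with $\langle y,X^i\rangle\ne0$. It is at most $w-1\le2T-2$. By echelon form, the number of orders occurring in a subspace equals its dimension.

Let $Y=V(\{0,2,\dots,2T-2\})^\perp$. Its orders form a set $\Lambda$ of $w-T$ odd numbers. All but at most one of them are attained by elements $y\in Y$ that are also orthogonal to $X^{2T}$. If such a $y$ has order $\mu\ge3$, then $X^2y$ lies in $Y$ and has order $\mu-2$. Therefore $\Lambda$ is a union of at most two runs of consecutive odd numbers. The subspace $V(P)^\perp$ of $Y$ has dimension $\kappa$, and its orders lie in $H$. Hence $\kappa\le\#(\Lambda\cap H)$.

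\emph{Step 4: counting.} Let $g(K)$ be the number of $k\in[1,K]$ of even $2$-adic valuation. From $g(K)=K-g(\lfloor K/2\rfloor)$ we get by induction
$$
3g(K)=2K+K_0-K_1+K_2-\cdots,
$$
where the $K_i$ are the binary digits of $K$. For $K<T$ the alternating sum stays in an interval of length $t$. So a run of $\ell$ odd numbers in $\Lambda$ contains at most $(2\ell+t)/3$ elements of $H$. Also $\#H=g(T-1)\ge2(T-1)/3$. Altogether,
$$
\frac{2(T-1)}3\le\#H\le3\kappa\le2(w-T)+2t .
$$
This gives $w\ge(4T-1)/3-t$.
\end{proof}

\section{Concluding remarks}

Once the exponents are taken below $q^{\lceil m/2\rceil}$, the generator polynomials of \cite{Ding12} can be read off from Lemma \ref{lem-read} and the identity (\ref{eqn-key}). The lower bounds on $d$ then come almost entirely from progressions visible in the index sets. For the inverse function, the bound of Theorem \ref{thm-even} is asymptotic to $\frac{2\sqrt2}{3}\sqrt n$, and so falls short of the one stated in \cite{Ding12}. That statement is quoted in later work \cite{XZSZ}, but we know of no complete proof of it.

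\begin{open}
Let $m$ be odd and $f(x)=x^{2^m-2}$. Does the minimum weight $d$ of $\C_s$ always satisfy $d^2-d+1\ge2^m-1$?
\end{open}

\end{document}
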